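\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dms}{d^{MS}}
\newcommand{\dkm}{d^{KM}}
\newcommand{\drect}{d^{KM}_{\square}}

\begin{document}

\title{Sharp Bounds and Continuous Labelings\\ Across Models of Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
\vspace{-10mm}

\begin{abstract}
\cite{MS1996} measure the proximity of information on partition profiles, and \cite{KM1998} measure it on common priors over states and types. \cite{K2025} relates the two by labeling types relative to a fixed reference profile, with a loss proportional to the number of players. We show that, under a suitable labeling, the two distances are within a factor of two of each other for any number of players, and we find the optimal player-independent bound in each direction. We then determine when the reference profile can be dropped. A single labeling rule that embeds the first topology in the second exists if and only if the prior is purely atomic and the hazard rates of its atoms, listed by decreasing mass, are bounded away from zero or have supremum one. Thus such a rule exists for geometric and Poisson priors, but not for power laws or atomless priors.
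\end{abstract}

\newpage
\pagenumbering{arabic}
\section{Introduction}

When do two descriptions of the players' information lead to similar predictions in every game? The Email Game of \cite{R1989} shows that agreement of many finite orders of knowledge is not enough. \cite{MS1996} and \cite{KM1998} each answer the question using common $p$-belief (\cite{MS1989}), but in different models. In the first, the prior is fixed and partitions vary. In the second, types are fixed and the prior varies. To pass from the first model to the second, one must name each element of each partition by a type.

\cite{KM1998} conjectured that partition profiles are close exactly when this naming can be done so that the resulting priors are close. \cite{K2025} addresses the conjecture by fixing a reference profile and letting nearby partition elements inherit its labels.\footnote{\cite{BMV2024} study the strategic proximity of information through hierarchies of beliefs, which is a different approach from the one compared here.} His comparison loses a factor of $N+1$ with $N$ players, and his map from profiles to priors is shown to be continuous only at the reference profile. This leaves two questions. What is the true quantitative relationship between the two distances? And is there one labeling rule, continuous everywhere, that identifies the first space with a subspace of the second?

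We answer both. The factor $N+1$ can be replaced by $2$, which is optimal for every $N$. In the other direction, the optimal bound is $2\epsilon-\epsilon^2$; this corrects the bound $\epsilon$ stated in \cite{K2025}. The answer to the second question depends on the prior over states, and we give a necessary and sufficient condition. With an atomless prior, the obstruction is that two partition elements can be continuously rotated into each other. With countably many states, no such rotation is available, but contagion can combine infinitely many discrete rotations into an obstruction.

\section{Setting}\label{setting}

We adopt the framework of \cite{K2025}. The players are $\mathcal N:=\{1,\ldots,N\}$, where $N\geq2$, and $(S,\Sigma,P)$ is a probability space.

\subsection{The MS Topology}

Let $\mathcal P$ be the set of partitions of $S$ into non-null events. A \textbf{cell} of a profile $\Pi\in\mathcal P^N$ is an element of some $\Pi_i$, and $\Pi_i(s)$ is the cell of player $i$ containing $s$. For an event $E$, put
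\[
B^p_\Pi(E):=\{s: P(E|\Pi_i(s))\geq p\text{ for all }i\},\qquad C^p_\Pi(E):=\bigcap_{m\geq1}(B^p_\Pi)^m(E).
\]
An event $F$ is \textbf{$p$-evident} under $\Pi$ if $F\subseteq B^p_\Pi(F)$, that is, if every cell that meets $F$ gives it probability at least $p$. For non-null events $\pi$ and $\pi'$, let
\[
\theta(\pi,\pi'):=\max\{P(\pi\setminus\pi'|\pi),P(\pi'\setminus\pi|\pi')\}=1-\frac{P(\pi\cap\pi')}{\max\{P(\pi),P(\pi')\}}.
\]
Given two profiles $\Pi$ and $\Pi'$, let $I(\epsilon):=\{s:\theta(\Pi_i(s),\Pi'_i(s))\leq\epsilon\text{ for all }i\}$. The distance $\dms(\Pi,\Pi')$ is the infimum of the $\epsilon\in(0,1]$ for which
\[
P\big(C^{1-\epsilon}_{\Pi}(I(\epsilon))\cap I(\epsilon)\big)\geq1-\epsilon\quad\text{and}\quad P\big(C^{1-\epsilon}_{\Pi'}(I(\epsilon))\cap I(\epsilon)\big)\geq1-\epsilon .
\]
These conditions become weaker as $\epsilon$ grows. A set of profiles is open in the \textbf{MS topology} if it contains a $\dms$-ball around each of its points.

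\subsection{The KM Topology}

Let $T:=T_1\times\cdots\times T_N$, where each $T_i$ is countably infinite. A \textbf{$\Pi$-labeling} is a map $\tau:S\to T$ such that, for each $i$, the nonempty level sets of $\tau_i$ are the elements of $\Pi_i$. The value of $\tau_i$ on such a cell is its \textbf{label}. The law of $(s,\tau(s))$ under $P$ is a \textbf{$\Pi$-consistent} prior on $S\times T$. Let $\mathcal C$ be the set of priors consistent with some profile.

For $\mu\in\mathcal C$ and an event $E\subseteq S\times T$, let $B^p_\mu(E)$ be the set of $(s,t)$ such that, for every $i$, either $\mu(t_i)=0$ or $\mu(E|t_i)\geq p$. Let $C^p_\mu(E):=\bigcap_{m\geq1}(B^p_\mu)^m(E)$. Write $\|\nu-\nu'\|:=\sup_E|\nu(E)-\nu'(E)|$, where $E$ ranges over all events. Given $\mu,\mu'\in\mathcal C$, call a type $t_i$ \textbf{$\epsilon$-stable} if it has positive probability under both priors and $\|\mu(\cdot|t_i)-\mu'(\cdot|t_i)\|\leq\epsilon$. Let $A(\epsilon)$ be the set of $(s,t)$ at which every $t_i$ is $\epsilon$-stable. The distance $\dkm(\mu,\mu')$ is the infimum of the $\epsilon\in(0,1]$ for which $\|\mu-\mu'\|\leq\epsilon$,
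\begin{equation}\label{kmcond}
\mu\big(C^{1-\epsilon}_{\mu}(A(\epsilon))\cap A(\epsilon)\big)\geq1-\epsilon,\quad\text{and}\quad\mu'\big(C^{1-\epsilon}_{\mu'}(A(\epsilon))\cap A(\epsilon)\big)\geq1-\epsilon .
\end{equation}
The \textbf{KM topology} on $\mathcal C$ is defined from $\dkm$-balls in the same way as above.

As in \cite{KM1998}, we compare probabilities of all events. \cite{K2025} writes the suprema over rectangles $E\times J\subseteq S\times T$ and treats the two conventions as equivalent. They give the same topology but different numbers. We write $\drect$ for the distance defined with rectangles, and Proposition \ref{rect} gives the sharp constants for it as well.

\subsection{Earlier Comparison Results}

A \textbf{labeling rule} is a function $f:\mathcal P^N\to\mathcal C$ such that $f(\Pi)$ is $\Pi$-consistent for every $\Pi$. We regard a rule as selecting one labeling for each profile.

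Theorem 1 of \cite{K2025} fixes $\Pi$ and $\gamma\in(0,1/2)$, and makes two assertions for $\epsilon\leq\gamma$. The first is that some rule, depending on $\Pi$ and $\gamma$, sends profiles within $\epsilon$ of $\Pi$ to priors within $\epsilon$ of the image of $\Pi$. The second is that consistent priors within $\epsilon$ of each other come from profiles within $(N+1)\epsilon$ of each other.

The constant in the first assertion is too small under either convention, as we show below. The proof of Lemma 2 in that paper evaluates both priors of a rectangle $E\times J$ through the event $E\cap(\tau')^{-1}(J)$, although one of them is governed by $E\cap\tau^{-1}(J)$. This omits a player's uncertainty about whether the \emph{other} players' labels have changed. The qualitative conclusion of that paper is correct, and its method of matching cells is the one we use.

\section{Main Results}

Our first result compares the two distances.

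\begin{theorem}\label{thm1}
The following properties hold.
\begin{enumerate}
\item For every $\Pi\in\mathcal P^N$, there is a labeling rule $f_\Pi$ such that, for all $\Pi'\in\mathcal P^N$ and $\epsilon\in(0,1/2)$,
\[
\dms(\Pi,\Pi')\leq\epsilon\quad\text{implies}\quad\dkm(f_\Pi(\Pi),f_\Pi(\Pi'))\leq2\epsilon-\epsilon^2 .
\]
\item If $\mu$ is $\Pi$-consistent and $\mu'$ is $\Pi'$-consistent, then $\dms(\Pi,\Pi')\leq2\,\dkm(\mu,\mu')$.
\item Suppose $P$ is atomless and $\epsilon\in(0,1/2)$.
\begin{enumerate}
\item If $2\epsilon-\epsilon^2\leq1-1/N$, there are profiles with $\dms(\Pi,\Pi')=\epsilon$ such that $\dkm(\mu,\mu')\geq2\epsilon-\epsilon^2$ for every $\Pi$-consistent $\mu$ and $\Pi'$-consistent $\mu'$.
\item If $2\epsilon\leq1-1/N$, there are profiles with $\dms(\Pi,\Pi')=2\epsilon$ and consistent priors with $\dkm(\mu,\mu')=\epsilon$.
\end{enumerate}
\end{enumerate}
\end{theorem}

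Because both distances are at most one, parts 1 and 2 give, for every $\Pi'$,
\[
\tfrac12\,\dms(\Pi,\Pi')\;\leq\;\dkm(f_\Pi(\Pi),f_\Pi(\Pi'))\;\leq\;2\,\dms(\Pi,\Pi').
\]
By part 3, both constants are optimal for every $N$. Moreover, the bounds $2\epsilon-\epsilon^2$ and $2\epsilon$ are attained for every $N$ when $\epsilon\leq1/4$, and for all large $N$ when $\epsilon<1/2$. They are therefore the best player-independent bounds on the whole range $(0,1/2)$. We do not determine the best bounds for a fixed $N$ when these expressions exceed $1-1/N$.

Our second result concerns rules with no reference profile. By Theorem \ref{thm1} part 2, the inverse of any labeling rule is Lipschitz. Hence, once profiles at distance zero are identified, a continuous rule is a homeomorphism onto its image. The only issue is existence.

Call $P$ \textbf{purely atomic} if $S$ can be partitioned into finitely or countably many atoms $a_1,a_2,\ldots$. We order them so that the masses $p_n:=P(a_n)$ are nonincreasing, and define the tails and \textbf{hazard rates}
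\[
r_n:=\sum_{k\geq n}p_k,\qquad h_n:=p_n/r_n .
\]
Identify each $T_i$ with the positive integers. The \textbf{heaviest-atom rule} $f^*$ labels a cell $\pi$ by the least $n$ such that $P(\pi\cap a_n)>0$. An atom lies in a single cell of each partition, up to a null set, so this is a labeling rule.

\begin{theorem}\label{thm2}
A continuous labeling rule exists if and only if $P$ is purely atomic and
\begin{equation}\label{hazard}
\inf_n h_n>0\quad\text{or}\quad\sup_n h_n=1 .
\end{equation}
More precisely, the following properties hold.
\begin{enumerate}
\item If $P$ is not purely atomic, no labeling rule is continuous on any nonempty open subset of $\mathcal P^N$.
\item If $P$ is purely atomic and \eqref{hazard} holds, then $f^*$ is uniformly continuous. If $\dms(\Pi,\Pi')\leq\epsilon<\inf_n h_n$, then $\dkm(f^*(\Pi),f^*(\Pi'))\leq2\epsilon-\epsilon^2$.
\item If $P$ is purely atomic and \eqref{hazard} fails, no labeling rule is continuous.
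\end{enumerate}
\end{theorem}

The two alternatives in \eqref{hazard} work for different reasons. Under the first, every cell has an atom too heavy to be removed by a small perturbation. Under the second, the masses have arbitrarily large gaps, and contagion cannot cross them. The theorem does not assume that a rule is measurable, or that the label of a cell depends only on that cell.

Both outcomes occur with a countable state space, the setting of \cite{KM1998}. Hazard rates are constant for a geometric distribution, tend to one for a Poisson distribution, and tend to zero for a power law. This gives the following.

\begin{corollary}[Countable state spaces]
Let $S$ be countably infinite, with every subset an event. If $P$ is geometric or Poisson, then $f^*$ embeds the MS topology in the KM topology. If $P(n)$ is proportional to $n^{-\alpha}$, where $n\geq1$ and $\alpha>1$, then no labeling rule does so.
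\end{corollary}

Finally, we record the effect of comparing only rectangles.

\begin{proposition}\label{rect}
We have $\drect\leq\dkm\leq4\,\drect$, so both distances define the same topology. Parts 1 and 3(a) of Theorem \ref{thm1} hold with $\drect$ in place of $\dkm$. Part 2 holds for $\drect$ with the constant $5$ in place of $2$, and $5$ is optimal for every $N$ when $P$ is atomless.
\end{proposition}

\section{Proof of Main Results}

We first express both distances in terms of events in $S$ (Section \ref{prelim}). We then prove the bounds in Theorem \ref{thm1} (Section \ref{bounds}) and show that they are attained (Section \ref{sharp}). Sections \ref{loop}--\ref{cube} treat the three parts of Theorem \ref{thm2}. The lemmas and Proposition \ref{rect} are proved in the Appendix.

\subsection{Evident Events and Witnesses}\label{prelim}

The first lemma is the fixed-point description of common belief due to \cite{MS1989}.

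\begin{lemma}\label{evident}
For $p\in(0,1]$, the event $C^p_\Pi(E)$ is the largest $p$-evident event contained in $B^p_\Pi(E)$.
\end{lemma}

Throughout, $\tau$ and $\tau'$ denote labelings of $\Pi$ and $\Pi'$, the associated priors are $\mu$ and $\mu'$, and
\[
D:=\{s\in S:\tau(s)\neq\tau'(s)\}.
\]
An \textbf{$\epsilon$-witness} for $\Pi$ is an event $F$ such that $P(F)\geq1-\epsilon$, $F$ is $(1-\epsilon)$-evident under $\Pi$, and every cell of $\Pi$ that meets $F$ has an $\epsilon$-stable label. Witnesses for $\Pi'$ are defined in the same way.

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item[(i)] $\|\mu-\mu'\|=P(D)$.
\item[(ii)] If $t_i$ labels both $\pi\in\Pi_i$ and $\pi'\in\Pi'_i$, then $\pi\setminus D=\pi'\setminus D$ and
\[
\|\mu(\cdot|t_i)-\mu'(\cdot|t_i)\|=\max\{P(D|\pi),P(D|\pi')\}\geq\theta(\pi,\pi').
\]
\item[(iii)] For $\epsilon\in(0,1)$, condition \eqref{kmcond} holds if and only if $\Pi$ and $\Pi'$ both have $\epsilon$-witnesses.
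\end{enumerate}
\end{lemma}

In particular, $\dkm(\mu,\mu')<\epsilon<1$ implies that $P(D)\leq\epsilon$ and that both profiles have $\epsilon$-witnesses. Conversely, these properties imply $\dkm(\mu,\mu')\leq\epsilon$. The next lemma gives a convenient way to check that two structures are close.

\begin{lemma}\label{local}
Let $\epsilon\in(0,1)$. Suppose $P(F)\geq1-\epsilon$ and $F$ is $(1-\epsilon)$-evident under both $\Pi$ and $\Pi'$.
\begin{enumerate}
\item[(i)] If $\Pi_i(s)\cap F=\Pi'_i(s)\cap F$ for all $s\in F$ and all $i$, then $\dms(\Pi,\Pi')\leq\epsilon$.
\item[(ii)] If $\tau=\tau'$ on $F$, then $\dkm(\mu,\mu')\leq\epsilon$.
\end{enumerate}
\end{lemma}

Since the topologies are defined by distances not assumed to satisfy the triangle inequality, we also record that continuity has its usual consequence.

\begin{lemma}\label{sequences}
If a labeling rule $f$ is continuous on an open set containing $\Pi$, and $\dms(\Pi,\Pi^n)\to0$, then $\dkm(f(\Pi),f(\Pi^n))\to0$.
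\end{lemma}

\subsection{Theorem \ref{thm1}: parts 1 and 2}\label{bounds}

The requirement that labels agree on $I(\epsilon)$ is the common support condition of \cite{K2025}. It yields the following bound.

\begin{lemma}\label{forward}
If $\dms(\Pi,\Pi')<\epsilon<1$ and $\tau=\tau'$ on $I(\epsilon)$, then $\dkm(\mu,\mu')\leq2\epsilon-\epsilon^2$.
\end{lemma}

To construct $f_\Pi$, we use his matching with the threshold $1/2$. Fix a $\Pi$-labeling $\tau$ that leaves infinitely many types of each player unused. Say that $\pi\in\Pi_i$ and $\pi'\in\Pi'_i$ \textbf{match} if $\theta(\pi,\pi')<1/2$. Their intersection then carries more than half of the mass of each, so a cell has at most one match. Give every matched cell of $\Pi'$ the label of its match, and give the other cells distinct unused labels. This defines $\tau'$ and $f_\Pi(\Pi')$, and it returns $\tau$ when $\Pi'=\Pi$.

By construction, $\tau=\tau'$ on $I(\epsilon')$ for every $\epsilon'<1/2$. Part 1 follows by applying Lemma \ref{forward} to $\epsilon'\in(\epsilon,1/2)$ and letting $\epsilon'$ decrease to $\epsilon$.

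For the reverse bound, Lemma \ref{dictionary}(ii) controls the probability that \emph{some} player's label changes. No sum over players is needed.

\begin{lemma}\label{reverse}
If $\dkm(\mu,\mu')<\epsilon<1/2$, then $\dms(\Pi,\Pi')\leq2\epsilon$.
\end{lemma}

Part 2 follows by letting $\epsilon$ decrease to $\dkm(\mu,\mu')$. It is trivial when $\dkm(\mu,\mu')\geq1/2$.

\subsection{Theorem \ref{thm1}: part 3}\label{sharp}

Both examples contain one cell $Q$ at which two errors of size $\epsilon$ add up. A contagion tree then turns this interim discrepancy into an ex-ante one. The tree is a many-player form of the Email Game; the threshold $1/N$ is the one familiar from \cite{KM1997}.

Fix a large integer $M$. Consider the words $w=i_1\cdots i_l$ in the alphabet $\mathcal N$, with $0\leq l\leq M$, in which $i_1\neq1$ and consecutive letters differ. Write $o$ for the empty word, and declare its last letter to be $1$. Choose disjoint events $Z_w$ with
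\[
P(Z_w)=\zeta\,(N-1)^{-l},\qquad\zeta:=\frac{1-1/N}{M+1}.
\]
There are $(N-1)^l$ words of length $l$, so the union $Z$ of these events has probability $1-1/N$. Split $S\setminus Z$ into events $X,Y,V,W,R$, where the first four have probabilities that are fixed multiples of $\zeta$, specified below. As $M\to\infty$, these four probabilities vanish and $P(R)\to1/N$. In the examples, juxtaposition of events denotes union.

All profiles in the examples share the following cells. Player 1 has the cell $Q:=XYZ_o$. For each word $w$, every player $i$ other than the last letter of $w$ has the cell $Z_wZ_{wi}$ if $w$ has length less than $M$, and the cell $Z_w$ otherwise. It remains to partition $VWR$ for player 1 and $XYVWR$ for the other players.

\begin{lemma}\label{tree}
Let $\delta<1-1/N$. If $F$ is $(1-\delta)$-evident under such a profile and $P(F)\geq1-\delta$, then $P(F|Q)\geq1-\delta$.
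\end{lemma}

\paragraph{Part 3(a).} Choose the probabilities so that
\[
P(X|Q)=P(Y|Q)=\epsilon,\qquad P(Y):P(W):P(V)=(1-\epsilon)^2:\epsilon(1-\epsilon):\epsilon .
\]
The three terms of the last ratio sum to one. Take $M$ so large that $P(XYVW)<\min\{\epsilon,1/N\}P(R)$. The remaining cells are as follows.
\[
\begin{array}{c|c|c}
&\text{player }1&\text{each player }i\geq2\\\hline
\Pi&VWR&YVW,\quad XR\\
\Pi'&W,\quad VR&YW,\quad V,\quad X,\quad R
\end{array}
\]
Since $\theta(YVW,YW)=\epsilon$, the set $I(\epsilon)$ contains $S\setminus XVW$. This event is $(1-\epsilon)$-evident under $\Pi'$, because $P(X|Q)=P(W|YW)=\epsilon$ and $P(V|VR)<\epsilon$. Under $\Pi$, every cell that meets $S\setminus YVW$ gives probability at most $\epsilon$ to $YVW$ and at most $\epsilon$ to $XVW$. By Lemma \ref{evident},
\[
S\setminus XVW\subseteq C^{1-\epsilon}_{\Pi'}(I(\epsilon)),\qquad S\setminus YVW\subseteq C^{1-\epsilon}_{\Pi}(I(\epsilon)).
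\]
As $P(XYVW)<\epsilon$, we conclude that $\dms(\Pi,\Pi')\leq\epsilon$.

Now suppose that some labelings satisfy $\dkm(\mu,\mu')<\delta<2\epsilon-\epsilon^2$. Let $F$ and $F'$ be $\delta$-witnesses for $\Pi$ and $\Pi'$. By Lemma \ref{tree}, each has probability more than $1-2\epsilon$ given $Q$, so each meets $XY$.

If $F$ meets $X$, then it meets $R$, since $P(X|XR)<1/N<1-\delta$. If $F$ meets $Y$, then it meets $VW$, since $P(Y|YVW)=(1-\epsilon)^2<1-\delta$. In either case, player 1's cell $VWR$ has a $\delta$-stable label $t_1$. Since $\theta(VWR,W)>1-1/N>\delta$, Lemma \ref{dictionary}(ii) shows that $t_1$ is not the label of $W$ under $\tau'$.

The cell $X\in\Pi'_2$ has $\theta$-distance more than $\delta$ from every cell of $\Pi_2$, so its label is not $\delta$-stable. Hence $F'$ meets $Y$, and $YW\in\Pi'_2$ has a $\delta$-stable label $t_2$. Under $\tau$, this type must label $YVW$, the only cell of $\Pi_2$ that meets $YW$. But the rectangle $E:=VW\times(\{t_1\}\times T_{-1})$ satisfies
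\[
\mu(E|t_2)=P(VW|YVW)=2\epsilon-\epsilon^2>\delta,\qquad\mu'(E|t_2)=0,
\]
a contradiction. So $\dkm(\mu,\mu')\geq2\epsilon-\epsilon^2$ for all labelings, and part 1 forces $\dms(\Pi,\Pi')=\epsilon$.

\paragraph{Part 3(b).} Let $P(X|Q)=P(Y|Q)=\epsilon$, $P(V)=(N-1)P(Y)$, and $W=\emptyset$. Split $R$ into equally likely events $R_1$ and $R_2$, and take $M$ so large that $P(XYV)<\min\{\epsilon,1/N\}P(R_1)$. The remaining cells are as follows.
\[
\begin{array}{c|c|ccc}
&\text{player }1&\multicolumn{3}{c}{\text{each player }i\geq2}\\\hline
\Pi&VR&Y&XVR_1&R_2\\
\Pi'&VR&YV&R_1&XR_2
\end{array}
\]
Give the same label to cells in the same column, and label the shared cells identically. Then $D=XV$. By Lemma \ref{dictionary}(ii), every label in use is $\epsilon$-stable except possibly the labels of the cells $Y$ and $YV$. Thus $S\setminus Y$ is an $\epsilon$-witness for $\Pi$, and $S\setminus YV$ is an $\epsilon$-witness for $\Pi'$. Since $P(D)<\epsilon$, we have $\dkm(\mu,\mu')\leq\epsilon$.

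Let $\delta<2\epsilon$. Both $\theta(Y,YV)$ and $\theta(XVR_1,XR_2)$ are at least $1-1/N>\delta$, so $I(\delta)$ is disjoint from $XY$. Therefore $P(I(\delta)|Q)<1-\delta$, and $C^{1-\delta}_\Pi(I(\delta))$ is disjoint from $Q$. By Lemmas \ref{evident} and \ref{tree}, this event has probability less than $1-\delta$. Hence $\dms(\Pi,\Pi')\geq2\epsilon$, and part 2 makes both bounds equalities.

\subsection{Theorem \ref{thm2}: part 1}\label{loop}

The argument is the familiar one that rules out a continuous square root on the circle. Suppose $f$ is continuous on an open set $O$ containing $\Pi$. Choose $\epsilon\in(0,1/2)$ such that $O$ contains every profile within distance $\epsilon$ of $\Pi$. Since the partitions are countable and $P$ is not purely atomic, there are cells $\pi_i\in\Pi_i$ and a non-null atomless event $U\subseteq\bigcap_i\pi_i$. Shrinking $U$, we may assume that $P(U|\pi_i)\leq\epsilon$ for all $i$.

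Let $u:U\to[0,2)$ be uniformly distributed under $P(\cdot|U)$. For $b\in[0,1]$, put $H(b):=\{s\in U:b\leq u(s)<b+1\}$. Obtain $\Pi^b$ from $\Pi$ by splitting player 1's cell $\pi_1$ into $\pi_1\setminus U$, $H(b)$, and $U\setminus H(b)$.

Lemma \ref{local}(i) with $F=S\setminus U$ shows that $\Pi^b\in O$. For $|b-b'|<1/2$, the same lemma with $F=S\setminus(H(b)\triangle H(b'))$ gives $\dms(\Pi^b,\Pi^{b'})\leq2|b-b'|$. If $f$ gives different labels to $H(b)$ in $\Pi^b$ and $H(b')$ in $\Pi^{b'}$, then Lemma \ref{dictionary}(i) yields
\[
\dkm(f(\Pi^b),f(\Pi^{b'}))\geq P(H(b)\cap H(b'))\geq P(U)/4 .
\]
By Lemma \ref{sequences}, the label of $H(b)$ is therefore locally constant in $b$, and so it is constant on $[0,1]$. This is impossible, because $\Pi^0=\Pi^1$, while $H(0)$ and $H(1)$ are different cells of player 1.

\subsection{Theorem \ref{thm2}: part 2}\label{positive}

In this subsection, a cell is said to contain an atom if it does so up to a null set.

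Suppose first that $h:=\inf_nh_n>0$. A cell $\pi$ with label $n$ has probability at most $r_n$, so $P(a_n|\pi)\geq h$. If $\theta(\pi,\pi')<h$, then $\pi'$ also contains $a_n$, and its label is at most $n$. By symmetry, the two labels are equal. Thus the labelings chosen by $f^*$ agree on $I(\epsilon)$ for every $\epsilon<h$. Lemma \ref{forward} gives the stated bound, and hence uniform continuity.

Suppose next that $\sup_nh_n=1$, and fix $\eta\in(0,1)$. Choose $n$ with $r_{n+1}\leq\eta p_n$, where $r_{n+1}=0$ if $a_n$ is the last atom. Let $\dms(\Pi,\Pi')<\epsilon<p_n$. Since $P(I(\epsilon))>1-p_n$, the event $I(\epsilon)$ contains $a_1,\ldots,a_n$ up to a null set. Remove a null set from $a_1\cup\cdots\cup a_n$ to obtain an event $F\subseteq I(\epsilon)$ such that any cell of either profile that meets $F\cap a_k$ contains $a_k$.

For $s\in F$, each difference between $\Pi_i(s)$ and $\Pi'_i(s)$ has probability less than $p_n$. These cells therefore contain the same atoms among $a_1,\ldots,a_n$, and they contain at least one. So $\tau=\tau'$ on $F$. Every cell that meets $F$ has probability at least $p_n$, while $P(S\setminus F)\leq\eta p_n$. Lemma \ref{local}(ii) now gives $\dkm(f^*(\Pi),f^*(\Pi'))\leq\eta$. As $n$ depends only on $\eta$, the rule is uniformly continuous.

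\subsection{Theorem \ref{thm2}: part 3}\label{cube}

When \eqref{hazard} fails, the state space can be cut into blocks whose consecutive masses are comparable, and some of these blocks can be divided very finely.

\begin{lemma}\label{blocks}
Suppose $P$ is purely atomic and \eqref{hazard} fails. There are a partition $L_0,L_1,\ldots$ of $S$ into non-null events, a number $\kappa\in(0,1]$, and distinct blocks $U_1,U_2,\ldots$ among $L_1,L_4,L_7,\ldots$ such that
\begin{enumerate}
\item[(i)] $P(L_j)\geq\kappa P(L_{j'})$ whenever $|j-j'|\leq2$, and
\item[(ii)] $U_k$ can be partitioned into events $U_{k,1},\ldots,U_{k,2k}$ with $1/(4k)\leq P(U_{k,m}|U_k)\leq1/k$ for all $m$.
\end{enumerate}
\end{lemma}

We perform a discrete rotation in every $U_k$ at once. The rotations are indexed by
\[
\mathcal X:=\prod_{k\geq1}\Big\{0,\frac1k,\frac2k,\ldots,1\Big\},\qquad|x-y|_\infty:=\sup_k|x_k-y_k| .
\]
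For $x\in\mathcal X$, let $H_k(x)$ be the union of the $U_{k,m}$ with $kx_k<m\leq kx_k+k$. Define a profile $\Pi^x$ as follows.
\begin{itemize}
\item Each player $i\geq2$ has the cells $\Lambda_j:=L_{3j}\cup L_{3j+1}\cup L_{3j+2}$, for $j\geq0$.
\item Player 1 has the cells $L_0$, $L_{3j+1}$, and $L_{3j+2}\cup L_{3j+3}$, for $j\geq0$, except that each $U_k$ is split into the two cells $H_k(x)$ and $U_k\setminus H_k(x)$.
\end{itemize}
The cells overlap in a chain, as in the Email Game. As a result, changing even one of the labels of the cells $H_k(x)$ has a large effect on $\dkm$, however small that cell is.

\begin{lemma}\label{chain}
For all $x,y\in\mathcal X$, we have $\dms(\Pi^x,\Pi^y)\leq8|x-y|_\infty$. Moreover, there is an $\epsilon_0>0$ with the following property. If $|x-y|_\infty<1/16$, and labelings of $\Pi^x$ and $\Pi^y$ give priors with $\dkm(\mu,\mu')<\epsilon_0$, then $H_k(x)$ and $H_k(y)$ have the same label for every $k$.
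\end{lemma}

The space $\mathcal X$ is totally disconnected, so the argument of Section \ref{loop} does not apply. The next lemma takes the place of connectedness. A \textbf{cylinder} is a subset of $\mathcal X$ obtained by fixing a finite initial segment of coordinates.

\begin{lemma}\label{rigid}
Every locally constant function on $(\mathcal X,|\cdot|_\infty)$, with values in any set, is constant on some cylinder.
\end{lemma}

Suppose now that $f$ is a continuous labeling rule. Let $\ell_k(x)$ be the label that $f$ gives to the cell $H_k(x)$ of $\Pi^x$. By Lemmas \ref{sequences} and \ref{chain}, the sequence-valued function $x\mapsto(\ell_k(x))_{k\geq1}$ is locally constant. By Lemma \ref{rigid}, it is constant on a cylinder. Choose a coordinate $k$ that this cylinder leaves free, and points $x,y$ of the cylinder that agree except that $x_k=0$ and $y_k=1$. Then $H_k(y)=U_k\setminus H_k(x)$, so $\Pi^x=\Pi^y$. The equality $\ell_k(x)=\ell_k(y)$ says that two different cells of player 1 in this profile have the same label. This contradiction completes the proof of Theorem \ref{thm2}.

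\appendix

\section{Proofs of Lemmas}

\subsection{Lemma \ref{evident}}

Put $E_m:=(B^p_\Pi)^m(E)$, with $E_0:=E$. If $m\geq1$ and $s\in E_{m+1}$, then each $\Pi_i(s)$ meets $E_m$, and so gives $E_{m-1}$ probability at least $p$. Hence $E_{m+1}\subseteq E_m$. A cell that meets $C^p_\Pi(E)$ gives each $E_m$ probability at least $p$, and therefore does the same for their decreasing intersection. So $C^p_\Pi(E)$ is a $p$-evident subset of $E_1$. Conversely, if $F$ is $p$-evident and $F\subseteq E_m$, then $F\subseteq B^p_\Pi(F)\subseteq E_{m+1}$. By induction, every $p$-evident subset of $E_1$ lies in $C^p_\Pi(E)$.

\subsection{Lemma \ref{dictionary}}

The distance $\|\cdot\|$ between two probability measures is one minus the integral of the minimum of their densities. With respect to the product of $P$ and counting measure on $T$, the density of $\mu$ is $\mathbf 1\{t=\tau(s)\}$, and similarly for $\mu'$. This gives (i).

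In (ii), the equality $\pi\setminus D=\pi'\setminus D$ holds because $\tau_i=\tau'_i$ outside $D$. The density of $\mu(\cdot|t_i)$ is $\mathbf 1\{s\in\pi,\ t=\tau(s)\}/P(\pi)$, and similarly for $\mu'(\cdot|t_i)$. Hence
\[
\|\mu(\cdot|t_i)-\mu'(\cdot|t_i)\|=1-\frac{P(\pi\setminus D)}{\max\{P(\pi),P(\pi')\}}=\max\{P(D|\pi),P(D|\pi')\}.
\]
This is at least $\theta(\pi,\pi')$, since $\pi\setminus D\subseteq\pi\cap\pi'$.

For (iii), let $p:=1-\epsilon$ and $\phi(s):=(s,\tau(s))$. Every label has positive probability, and $\mu(E|\tau_i(s))=P(\phi^{-1}(E)|\Pi_i(s))$. So $\phi^{-1}(B^p_\mu(E))=B^p_\Pi(\phi^{-1}(E))$ for every event $E$. Iterating,
\[
\mu\big(C^p_\mu(A(\epsilon))\cap A(\epsilon)\big)=P\big(C^p_\Pi(A_0)\cap A_0\big),\qquad A_0:=\phi^{-1}(A(\epsilon)).
\]
Here $A_0$ is the set of states at which every player's cell in $\Pi$ has an $\epsilon$-stable label. A cell that meets $A_0$ has such a label, so $B^p_\Pi(A_0)\subseteq A_0$. Also, any $p$-evident subset of $A_0$ lies in $B^p_\Pi(A_0)$. By Lemma \ref{evident}, $C^p_\Pi(A_0)$ is thus the largest $p$-evident subset of $A_0$. It has probability at least $p$ exactly when $\Pi$ has an $\epsilon$-witness. The argument for $\Pi'$ is the same.

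\subsection{Lemma \ref{local}}

In (i), for $s\in F$, the event $\Pi_i(s)\cap F=\Pi'_i(s)\cap F$ carries at least a fraction $1-\epsilon$ of both cells. So $F\subseteq I(\epsilon)$. By Lemma \ref{evident}, $F$ is contained in both $C^{1-\epsilon}_\Pi(I(\epsilon))$ and $C^{1-\epsilon}_{\Pi'}(I(\epsilon))$, which proves (i).

In (ii), $D\subseteq S\setminus F$, so $P(D)\leq\epsilon$. For $s\in F$, the cells $\Pi_i(s)$ and $\Pi'_i(s)$ have the same label, and both give $D$ probability at most $\epsilon$. By Lemma \ref{dictionary}(ii), $F$ is an $\epsilon$-witness for both profiles.

\subsection{Lemma \ref{sequences}}

The sequence $\Pi^n$ converges to $\Pi$ in the MS topology, so $\mu_n:=f(\Pi^n)$ converges to $\mu:=f(\Pi)$ in the KM topology. Since $\|\cdot\|\leq\dkm$, every norm-open subset of $\mathcal C$ is KM-open, and so $\|\mu_n-\mu\|\to0$. Suppose $\dkm(\mu,\mu_n)\geq r>0$ along a subsequence, and let $\mathcal K$ be the range of that subsequence. The complement of $\mathcal K$ contains a $\dkm$-ball around $\mu$. It also contains a norm ball, hence a $\dkm$-ball, around each of its other points, because $\mathcal K\cup\{\mu\}$ is norm-compact. It is therefore an open set that contains $\mu$ and misses the subsequence, contradicting convergence.

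\subsection{Lemma \ref{forward}}

Let $\delta:=2\epsilon-\epsilon^2$ and $F:=C^{1-\epsilon}_{\Pi'}(I(\epsilon))$. By hypothesis, $P(F\cap I(\epsilon))\geq1-\epsilon$ and $D$ is disjoint from $I(\epsilon)$. In particular, $P(D)\leq\epsilon\leq\delta$.

Suppose $\pi'\in\Pi'_i$ meets $F$. Then $P(I(\epsilon)|\pi')\geq1-\epsilon>0$. Choose $s\in\pi'\cap I(\epsilon)$ and let $\pi:=\Pi_i(s)$. The cells $\pi$ and $\pi'$ have the same label, and $\theta(\pi,\pi')\leq\epsilon$. Therefore
\[
P(\pi\setminus D)=P(\pi'\setminus D)\geq(1-\epsilon)P(\pi')\geq(1-\epsilon)^2P(\pi).
\]
By Lemma \ref{dictionary}(ii), this label is $\delta$-stable. Since $F$ is $(1-\epsilon)$-evident, it is a $\delta$-witness for $\Pi'$. Exchanging the profiles gives a $\delta$-witness for $\Pi$.

\subsection{Lemma \ref{reverse}}\label{pfreverse}

Let $F$ be an $\epsilon$-witness for $\Pi$. If $s\in F\setminus D$, then $\Pi_i(s)$ and $\Pi'_i(s)$ have the same $\epsilon$-stable label for every $i$. By Lemma \ref{dictionary}(ii), $F\setminus D\subseteq I(\epsilon)$. For every cell $\pi$ of $\Pi$ that meets $F$, the same lemma gives $P(D|\pi)\leq\epsilon$, so
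\[
P(I(2\epsilon)|\pi)\geq P(F|\pi)-P(D|\pi)\geq1-2\epsilon .
\]
Thus $F$ is a $(1-2\epsilon)$-evident subset of $B^{1-2\epsilon}_\Pi(I(2\epsilon))$. By Lemma \ref{evident},
\[
P\big(C^{1-2\epsilon}_\Pi(I(2\epsilon))\cap I(2\epsilon)\big)\geq P(F\setminus D)\geq1-2\epsilon .
\]
The same argument applies to $\Pi'$.

\subsection{Lemma \ref{tree}}

Suppose $F$ is disjoint from $Z_w$. For a word $wi$, we have
\[
P(F\,|\,Z_w\cup Z_{wi})\leq P(Z_{wi}\,|\,Z_w\cup Z_{wi})=1/N<1-\delta,
\]
so $F$ is also disjoint from $Z_{wi}$. If $F$ were disjoint from $Z_o$, it would therefore be disjoint from $Z$, and $P(F)\leq1/N<1-\delta$. Hence $F$ meets $Z_o\subseteq Q$, and $P(F|Q)\geq1-\delta$.

\subsection{Lemma \ref{blocks}}

There are infinitely many atoms, since a last atom would have hazard rate one. Let $c:=1-\sup_nh_n>0$, so that $r_{n+1}\geq cr_n$ for all $n$. Put $n_0:=1$, and let $n_{j+1}$ be the least $n$ with $r_n\leq r_{n_j}/2$. Let $L_j$ be the union of the $a_n$ with $n_j\leq n<n_{j+1}$, and write $v_j:=r_{n_j}$. By the minimality of $n_{j+1}$,
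\[
cv_j/2\leq v_{j+1}\leq v_j/2,\qquad v_j/2\leq P(L_j)\leq v_j .
\]
With $\kappa:=c^3/16$, it follows that
\begin{equation}\label{comparable}
P(L_j)\geq\kappa v_{j'}\geq\kappa P(L_{j'})\qquad\text{whenever }j\leq j'+3 .
\end{equation}
This proves (i).

Since $\inf_nh_n=0$ and every $h_n$ is positive, for each $k$ there are arbitrarily large $n$ with $h_n\leq\kappa/(4k)$. For such an $n$, let $a_n\subseteq L_{j'}$, and choose $j\in\{j'+1,j'+2,j'+3\}$ with $j\equiv1\pmod3$. By \eqref{comparable}, every atom of $L_j$ has mass at most
\[
p_n=h_nr_n\leq h_nv_{j'}\leq P(L_j)/(4k).
\]
We can therefore choose distinct blocks $U_k$ among $L_1,L_4,\ldots$ whose atoms have conditional probability at most $1/(4k)$. List the atoms of $U_k$. For $m=1,\ldots,2k-1$, cut the list when the cumulative conditional probability first reaches $m/(2k)$. Each cut overshoots by at most $1/(4k)$, so each of the $2k$ pieces has conditional probability between $1/(4k)$ and $3/(4k)$. This proves (ii).

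\subsection{Lemma \ref{chain}}

Let $\eta:=|x-y|_\infty$; we may assume that $0<\eta<1/8$. The event $E_k:=H_k(x)\triangle H_k(y)$ consists of at most $2k\eta$ of the pieces $U_{k,m}$, so $P(E_k|U_k)\leq2\eta$. Each of $H_k(x)$, $H_k(y)$, and their complements in $U_k$ has probability at least $P(U_k)/4$. Consequently,
\begin{equation}\label{halves}
\theta(H_k(x),H_k(y))\leq8\eta .
\end{equation}
Let $E:=\bigcup_kE_k$. A cell of $\Pi^x$ or $\Pi^y$ that meets $E$ is either one of player 1's two cells in some $U_k$, or a set $\Lambda_j$ containing exactly one $U_k$. In either case it gives $E$ probability at most $8\eta$. Also $P(E)\leq2\eta$, and the two profiles induce the same partitions of $S\setminus E$. Lemma \ref{local}(i) gives $\dms(\Pi^x,\Pi^y)\leq8\eta$.

For the second statement, which also covers $x=y$, let $\epsilon_0:=\min\{P(L_0)/2,\kappa/13\}$. Let $F$ be an $\epsilon_0$-witness for $\Pi^x$. Then $F$ meets $L_0$. Suppose $F$ meets $L_{3j}$, so that $P(F|\Lambda_j)\geq1-\epsilon_0$. Since $P(L_{3j+2}|\Lambda_j)\geq\kappa/3$, the event $F$ meets $L_{3j+2}$. It then has probability at least $1-\epsilon_0$ given player 1's cell $L_{3j+2}\cup L_{3j+3}$. The block $L_{3j+3}$ carries at least a fraction $\kappa/2$ of that cell, so $F$ meets $L_{3j+3}$. By induction, $P(F|\Lambda_j)\geq1-\epsilon_0$ for every $j$.

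If $U_k\subseteq\Lambda_j$, then $P(H_k(x)|\Lambda_j)\geq\kappa/12>\epsilon_0$. Hence $F$ meets $H_k(x)$, and the label of $H_k(x)$ is $\epsilon_0$-stable. By Lemma \ref{dictionary}(ii), the cell of $\Pi^y_1$ with the same label has $\theta$-distance at most $\epsilon_0<1/2$ from $H_k(x)$. When $|x-y|_\infty<1/16$, inequality \eqref{halves} shows that $H_k(y)$ also has $\theta$-distance less than $1/2$ from $H_k(x)$. A cell has at most one match, so these two cells coincide.

\subsection{Lemma \ref{rigid}}

Let $g$ be locally constant on $\mathcal X$. A \textbf{box} is a product $\mathcal B=\prod_kG_k$, where $G_k$ is a nonempty set of consecutive points of $\{0,1/k,\ldots,1\}$. A cylinder of $\mathcal B$ is a box obtained from $\mathcal B$ by fixing its first $n$ coordinates, for some $n\geq0$.

We use two claims. The first adapts the argument of \cite{E1940} that nonempty clopen sets of rational points in Hilbert space are unbounded.

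\begin{claim}\label{tail}
If $x$ and $z$ belong to a box $\mathcal B$, there is a $y\in\mathcal B$ such that $g(y)=g(x)$ and $y_k=z_k$ for all large $k$.
\end{claim}

\begin{proof}
For $y\in\mathcal X$, let
\[
\varrho(y):=\min\big\{1,\ \inf\{|y-y'|_\infty:g(y')\neq g(y)\}\big\}>0 .
\]
Put $x^0:=x$. Obtain $x^{n+1}$ from $x^n$ by moving each coordinate along its grid towards $z_k$, as far as possible without passing $z_k$ and without moving more than $\varrho(x^n)/2$. Then $x^n\in\mathcal B$ and $g(x^n)=g(x)$ for all $n$.

Let $\Phi_n:=\limsup_k|x^n_k-z_k|$. If $\Phi_n<\varrho(x^n)/2$ for some $n$, then $y:=x^{n+1}$ has the required properties. Otherwise, because the mesh $1/k$ tends to zero,
\[
\Phi_{n+1}=\Phi_n-\varrho(x^n)/2\qquad\text{for all }n .
\]
Then $\sum_n\varrho(x^n)\leq2$, so $x^n$ converges in $|\cdot|_\infty$ to some $x^\infty\in\mathcal X$. For large $n$, we have $|x^n-x^\infty|_\infty<\varrho(x^\infty)/2$, which implies $\varrho(x^n)\geq\varrho(x^\infty)/2$. This contradicts summability.
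\end{proof}

Call a box \textbf{mixed} if $g$ is nonconstant on each of its cylinders. A mixed box has positive diameter, and its cylinders are mixed.

\begin{claim}\label{shrink}
A mixed box of diameter $\lambda$ contains a mixed box of diameter at most $3\lambda/4$.
\end{claim}

\begin{proof}
Let $\mathcal B=\prod_kG_k$ be the box, and let $z_k$ be a point of $G_k$ nearest its midpoint. List the finite initial segments of points of $\mathcal B$ as $u^1,u^2,\ldots$. Let $z^j$ be the point that begins with $u^j$ and agrees with $z$ thereafter.

We choose integers $n_1<n_2<\cdots$, with $n_j$ at least the length of $u^j$, and points $y^j\in\mathcal B$. Given $n_j$, consider the cylinder of $\mathcal B$ whose first $n_j$ coordinates are those of $z^j$. It contains a point at which $g$ differs from $g(z^j)$. By Claim \ref{tail}, applied in this cylinder, it contains a point $y^j$ with $g(y^j)\neq g(z^j)$ that agrees with $z$ in all but finitely many coordinates. Choose $n_{j+1}$ so large that $y^j_k=z_k$ for $k>n_{j+1}$.

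For $k\leq n_1$, put $G'_k:=\{z_k\}$. For $n_j<k\leq n_{j+1}$, let $G'_k$ be the set of grid points between $z_k$ and $y^j_k$, inclusive. The box $\mathcal B':=\prod_kG'_k$ is contained in $\mathcal B$ and contains $z$.

Every cylinder of $\mathcal B'$ is specified by some $u^j$. It contains $z^j$. It also contains $y^j$, since the coordinates of $y^j$ after $u^j$ agree with $z$ except for $n_j<k\leq n_{j+1}$, where they lie in $G'_k$ by construction. So $\mathcal B'$ is mixed.

By the choice of $z_k$, the diameter of $G'_k$ is at most $\lambda/2+1/k$. Fixing the first $n$ coordinates of $\mathcal B'$, where $1/n<\lambda/4$, gives the required box.
\end{proof}

Suppose that $g$ is constant on no cylinder of $\mathcal X$, so that $\mathcal X$ is mixed. Claim \ref{shrink} gives a decreasing sequence of mixed boxes whose diameters tend to zero. They have a common point, because in each coordinate they form a decreasing sequence of nonempty finite sets. Every neighborhood of this point contains one of the boxes, so $g$ is not constant on any neighborhood of it. This contradicts local constancy.

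\section{Proof of Proposition \ref{rect}}

Clearly $\drect\leq\dkm$. The proof of Lemma \ref{dictionary}(iii) applies unchanged when stability is defined by rectangles.

Suppose $t_i$ labels $\pi\in\Pi_i$ and $\pi'\in\Pi'_i$, and is $\epsilon$-stable in this weaker sense. The rectangles $(\pi\setminus\pi')\times T$ and $(\pi'\setminus\pi)\times T$ show that $\theta(\pi,\pi')\leq\epsilon$. Next, we use the standard random-cut argument. Form $J\subseteq T$ by including each type profile independently with probability $1/2$, and let $E_J:=\{s:\tau(s)\in J,\ \tau'(s)\notin J\}$. Then
\[
\mu(E_J\times J|t_i)=P(E_J|\pi),\qquad\mu'(E_J\times J|t_i)=0 .
\]
The expectation of $P(E_J|\pi)$ is $P(D|\pi)/4$, so $P(D|\pi)\leq4\epsilon$. Likewise $P(D|\pi')\leq4\epsilon$. The unconditional version of this argument gives $P(D)\leq4\,\drect(\mu,\mu')$. Lemma \ref{dictionary} now yields $\dkm\leq4\,\drect$.

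In the proof of Lemma \ref{reverse}, the inclusion $F\setminus D\subseteq I(\epsilon)$ remains valid, and the bounds on $P(D|\pi)$ and $P(D)$ become $4\epsilon$. That proof therefore gives $\dms\leq5\,\drect$. Part 1 of Theorem \ref{thm1} holds because $\drect\leq\dkm$. The proof of part 3(a) uses stability only through the bound on $\theta$ and one rectangle, so it also holds.

To see that $5$ is optimal, fix $K\geq2$ and $\epsilon>0$ with $5\epsilon\leq1-1/N$. Modify the example for part 3(b) as follows. Keep $P(Y|Q)=\epsilon$, and let $P(X|Q)=\xi:=4\epsilon(K-1)/K$. Split $R$ into equally likely events $R_1,\ldots,R_K$. Split $X$ into $K(K-1)$ equally likely events $X_{ab}$, indexed by ordered pairs $a\neq b$ in $\{1,\ldots,K\}$. Each player $i\geq2$ now has one cell for each $R_a$, with the same label in both profiles. The event $X_{ab}$ belongs to the cell of $R_a$ in $\Pi$ and to the cell of $R_b$ in $\Pi'$. As before, in $\Pi$ the event $Y$ is a cell and $V$ belongs to the cell of $R_1$, while in $\Pi'$ the event $YV$ is a cell. Take $M$ so large that $P(XYV)<\min\{\epsilon,1/N\}P(R_1)$.

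There are type profiles $t^1,\ldots,t^K$ such that $\tau=t^a$ and $\tau'=t^b$ on $X_{ab}$, and $\tau=\tau'$ on $Q\setminus X$. For any $J\subseteq T$, at most $K^2/4$ ordered pairs $(a,b)$ have $t^a\in J$ and $t^b\notin J$, and the same holds with $a$ and $b$ exchanged. Conditional on the label of $Q$, the two priors therefore differ on any rectangle by at most
\[
\xi\,\frac{K^2/4}{K(K-1)}=\epsilon .
\]
The other labels and the two witnesses are checked as in part 3(b), so $\drect(\mu,\mu')\leq\epsilon$. For $\delta<\epsilon+\xi$, the set $I(\delta)$ is again disjoint from $XY$, and Lemma \ref{tree} gives $\dms(\Pi,\Pi')\geq\epsilon+\xi=(5-4/K)\epsilon$. Letting $K\to\infty$ completes the proof.

\end{document}
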